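\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\setN}{\mathbb{N}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\inn}[2]{\langle #1, #2 \rangle}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\vb}{\mathrm{vb}}
\newcommand{\conv}{\mathrm{conv}}

\title{Approximate Carath\'eodory bounds via Orthogonal Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X \subseteq \setR^m$ lie in the unit $\|\cdot\|_p$-ball and let $\bm{z} \in \conv(X)$. Reis and Rothvoss showed that for $2 \le p \le q \le \infty$ and $k \le m$, some average of $k$ points of $X$ is within $\|\cdot\|_q$-distance $O\big(\frac{1}{\alpha} k^{\alpha-1} \sqrt{\min\{p,\log(2m/k)\}}\big)$ of $\bm{z}$, where $\alpha = \frac12-\frac1p+\frac1q$.

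We give a short, self-contained proof. It uses a walk in a polytope whose steps are mutually orthogonal, so that Bessel's inequality takes the place of random directions and concentration bounds. The resulting algorithm is deterministic and takes time $O(m^3)$. The original one is randomized and takes time $O(m^{1+\omega}\log^2 m)$.
\end{abstract}

\section{Introduction}

By Carath\'eodory's Theorem, every point in the convex hull of $X \subseteq \setR^m$ is a convex combination of $m+1$ points of $X$. Far fewer points suffice if a small error is allowed, a fact that underlies Barman's algorithms for Nash equilibria and dense subgraphs~\cite{Bar15}. For symmetric convex bodies $P,Q \subseteq \setR^m$, the error achievable with $k$ points is
\[
 \ac_k(P,Q) := \sup_{X \subseteq P,\ \bm{z} \in \conv(X)} \ \inf_{\bm{v}_1,\ldots,\bm{v}_k \in X} \Big\|\bm{z}-\frac1k\sum_{i=1}^k \bm{v}_i\Big\|_Q ,
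\]
where $\|\cdot\|_Q$ is the norm with unit ball $Q$ and points may repeat. We write $B_p^m$ for the unit ball of $\|\cdot\|_p$, and $\lesssim$ for an inequality up to a universal constant. Maurey's sampling argument~\cite{Pis81} gives $\ac_k(B_p^m,B_p^m) \lesssim \sqrt{p/k}$ for $p \ge 2$, and Mirrokni et al.~\cite{MLVW17} reach the same bound by mirror descent.

Better bounds come from \emph{discrepancy theory}. Let $\vb_n(P,Q)$ be the least number such that any $n$ vectors in $P$ have a signed sum of $\|\cdot\|_Q$-norm at most that number. Spencer's Theorem~\cite{Spe85} states that $\vb_n(B_\infty^m,B_\infty^m) \lesssim \sqrt{n\log(2m/n)}$ for $n \le m$, which beats random signs. Reis and Rothvoss extended it to the pairs $(B_p^m,B_q^m)$ in~\cite{RR23}, and in~\cite{RR22} they derived the approximate Carath\'eodory bound stated below.

The proof in~\cite{RR22} has three layers. The first is a version of the random walk of Lovett and Meka~\cite{LM12} that yields subgaussian partial colorings. The second iterates partial colorings to obtain a full coloring. The third uses one full coloring for each bit of the convex coefficients, following Lov\'asz, Spencer and Vesztergombi~\cite{LSV86} and Dadush et al.~\cite{DNTT18}. The monograph of Bansal and Nikolov~\cite[Section~1.3]{BN26} also treats the problem bit by bit.

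\subsection{Our contribution}

Throughout, $2 \le p \le q \le \infty$ and
\[
 \alpha := \frac12-\frac1p+\frac1q \in \Big(0,\frac12\Big].
\]
This excludes only the pair $(p,q) = (2,\infty)$, for which the bounds below are vacuous. We give a new proof of the main result of~\cite[Theorem~4]{RR22}, with a better running time.

\begin{theorem} \label{thm:Main}
For $1 \le k \le m$ one has
\[
 \ac_k(B_p^m,B_q^m) \lesssim \frac{1}{\frac12-\frac1p+\frac1q} \cdot \frac{\sqrt{\min\{p,\log(\frac{2m}{k})\}}}{k^{1/2+1/p-1/q}} ,
\]
and for $k > m$ one has $\ac_k(B_p^m,B_q^m) \lesssim \frac{m^\alpha}{\alpha k}$. If $\bm{z}$ is given as a convex combination of at most $m+1$ points of $X$, then the multiplicities of the $k$ points can be computed deterministically in time $O(m^3)$.
\end{theorem}

For $p=q$ and $k \le m$ the bound is $O(\sqrt{\min\{p,\log(2m/k)\}/k})$. For $k>m$ it is at least as strong as the displayed formula with the logarithm replaced by a constant.\footnote{Some such reading of the formula is needed in~\cite{RR22}, since $\log(2m/k) \le 0$ for $k \ge 2m$.} The algorithm in~\cite{RR22} draws $O(\log^2 m)$ samples from the Lovett--Meka distribution in total time $O(m^{1+\omega}\log^2 m)$, where $\omega \ge 2$ is the matrix multiplication exponent. Running times here count operations on real numbers, including roots and powers.

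Theorem~\ref{thm:Main} follows at once from a rounding statement.

\begin{theorem} \label{thm:Rounding}
Let $\bm{A} \in \setR^{m \times n}$ have columns in $B_p^m$ and let $1 \le k \le m$. Suppose that the coordinates of $\bm{x} \in [0,1]^n$ sum to an integer that is at most $k$. Then there is a $\bm{y} \in \{0,1\}^n$ with the same coordinate sum and
\[
 \|\bm{A}(\bm{y}-\bm{x})\|_q \lesssim \frac{\sqrt{\min\{p,\log(\frac{2m}{k})\}}}{\alpha} \cdot k^{\alpha} .
\]
It can be found deterministically in time $O(n^2(m+n))$.
\end{theorem}

The vector balancing bound of~\cite[Theorem~3]{RR22} becomes a by-product.

\begin{corollary} \label{cor:VB}
For $n \le m$ one has $\vb_n(B_p^m,B_q^m) \lesssim \frac{1}{\alpha}\sqrt{\min\{p,\log(\frac{2m}{n})\}} \cdot n^\alpha$. The signs can be found deterministically in time $O(n^2m)$.
\end{corollary}

The proof makes two simplifications.
\begin{itemize}
\item \emph{Orthogonal steps.} Earlier walks choose their directions at random~\cite{LM12,RR22} or by an eigenvalue computation~\cite{LRR17}, so that no row $\bm{A}_i$ accumulates too much variance. We take \emph{any} admissible direction that is orthogonal to all earlier ones. Bessel's inequality then gives $\sum_t \inn{\bm{A}_i}{\bm{u}_t}^2 \le \|\bm{A}_i\|_2^2$ for all rows at once. There are no tail bounds and no failure events.
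\item \emph{One loop instead of two.} We run the walk on the convex coefficients themselves, with a step length proportional to their average. Each run makes a constant fraction of them integral, so neither full colorings nor binary expansions are needed.
\end{itemize}
We use no result from discrepancy theory. For completeness, Appendix~\ref{sec:General} gives a short classical argument for the remaining upper bound of~\cite{RR22}, the reduction for general $P$ and $Q$. We do not revisit the lower bound proved there.

Several ingredients are borrowed. Walking on the faces of a polytope is the idea of Lovett and Meka~\cite{LM12}, and Levy, Ramadas and Rothvoss~\cite{LRR17} steer such a walk with a potential function. Capping the steps and counting long and short ones appears in~\cite{LRR17,RR22}. A mean-zero choice between the two ends of a segment is used in the Gram--Schmidt walk~\cite{BDGL19}, whose analysis also exploits orthogonality, there in the image space $\setR^m$. The estimate on row norms, the interpolation between $\|\cdot\|_p$ and $\|\cdot\|_\infty$, and the passage to a smaller exponent $p_0$ are from~\cite{RR23,RR22}.

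The excluded pair $(2,\infty)$ corresponds to the Koml\'os conjecture, recently proved by Guo, Fang and Lu~\cite{GFL26}; see also the elementary proof of Karingula and Lovett~\cite{KL26}. Combined with H\"older's inequality and~\cite{DNTT18}, that theorem gives $\ac_k(B_p^m,B_q^m) \lesssim m^\alpha/k$. This removes the factor $1/\alpha$ when $k \gtrsim m$, but loses $(m/k)^\alpha$ for smaller $k$.

\section{Preliminaries}

We denote the rows of a matrix $\bm{A}$ by $\bm{A}_i$ and its columns by $\bm{A}^j$.

\paragraph{Comparing norms.} For $\bm{z} \in \setR^d$ and $1 \le a \le b \le \infty$ with $a < \infty$, we use the standard inequalities
\begin{equation} \label{eq:Norms}
 \|\bm{z}\|_a \le d^{1/a-1/b}\|\bm{z}\|_b
 \qquad\text{and}\qquad
 \|\bm{z}\|_b \le \|\bm{z}\|_a^{a/b}\,\|\bm{z}\|_\infty^{1-a/b}.
\end{equation}

\paragraph{The effect of one step.} The next lemma is a variant of Bonami's two-point inequality~\cite{Bon70} that allows asymmetric steps.

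\begin{lemma} \label{lem:OneStep}
Let $2 \le p < \infty$, $a,b \in \setR$ and $c \ge 0$. If $\delta \in [-1,1]$ is a random variable with mean zero, then
\[
 \E\Big[\big((a+\delta b)^2+c\big)^{p/2}\Big] \le \big(a^2+(p+1)b^2+c\big)^{p/2}.
\]
\end{lemma}
\begin{proof}
Let $w := a^2+(p+1)b^2+c$, which we may assume is positive, and let $\theta := pab/w$. From $a^2 \le w$ we get $w\theta^2/p \le pb^2$. Hence
\[
 (a+\delta b)^2+c \le w+2\delta ab-pb^2 \le w\Big(1+\frac{2\delta\theta-\theta^2}{p}\Big) \le w\exp\Big(\frac{2\delta\theta-\theta^2}{p}\Big).
\]
Raise both sides to the power $p/2$ and take expectations. The claim follows because, by convexity, $\E[e^{\delta\theta}] \le \E[\cosh\theta+\delta\sinh\theta] = \cosh\theta \le e^{\theta^2/2}$.
\end{proof}

\section{A walk with orthogonal steps}

The following lemma finds a point $\bm{h}$ of a polyhedron for which $\bm{A}\bm{h}$ is short, and which either makes many inequalities tight or is far from the origin.

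\begin{lemma} \label{lem:Walk}
Let $2 \le p < \infty$, let $\bm{A} \in \setR^{m \times n}$ have columns in $B_p^m$, and let $r>0$. Let $H \subseteq \setR^n$ be a subspace, and let $K \subseteq \setR^n$ be a polyhedron that contains $\bm{0}$ and is given by $N$ linear inequalities. Then in time $O(n^2(m+n+N))$ one can find a point $\bm{h} \in K \cap H$ such that
\begin{enumerate}
\item[(A)] $\|\bm{A}\bm{h}\|_p \le r\sqrt{(p+1)n}$, and
\item[(B)] $\dim(H) \le 2\tau+\|\bm{h}\|_2^2/r^2$, where $\tau$ is the number of inequalities tight at $\bm{h}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start at $\bm{h}_0 := \bm{0}$ and repeat the following for $t=1,2,\ldots$
\begin{enumerate}
\item[(1)] Pick any unit vector $\bm{u}_t \in H$ orthogonal to $\bm{u}_1,\ldots,\bm{u}_{t-1}$ and to the normals of all inequalities tight at $\bm{h}_{t-1}$. If there is none, return $\bm{h} := \bm{h}_{t-1}$.
\item[(2)] The set $\{\delta \in [-1,1] : \bm{h}_{t-1}+\delta r\bm{u}_t \in K\}$ is an interval with $0$ in its interior. Move to $\bm{h}_t := \bm{h}_{t-1}+\delta_t r\bm{u}_t$, where $\delta_t$ is the endpoint of this interval that gives the smaller value of
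\[
 \Phi_t := \sum_{i=1}^m \Big(\inn{\bm{A}_i}{\bm{h}_t}^2+(p+1)r^2R_{i,t}\Big)^{p/2},
 \quad
 R_{i,t} := \|\bm{A}_i\|_2^2-\sum_{\ell=1}^t \inn{\bm{A}_i}{\bm{u}_\ell}^2 .
\]
\end{enumerate}
The vectors $\bm{u}_t$ are orthonormal. So the walk ends after $T \le n$ steps, and $R_{i,t} \ge 0$ by Bessel's inequality.

For (A), consider the mean-zero distribution on the two endpoints in step (2). Apply Lemma~\ref{lem:OneStep} to each row with $a = \inn{\bm{A}_i}{\bm{h}_{t-1}}$, $b = r\inn{\bm{A}_i}{\bm{u}_t}$ and $c = (p+1)r^2R_{i,t}$. Summing over $i$ shows that a random endpoint would give $\E[\Phi_t] \le \Phi_{t-1}$. The better endpoint therefore gives $\Phi_t \le \Phi_{t-1}$, and
\[
 \|\bm{A}\bm{h}\|_p^p \le \Phi_T \le \Phi_0 = \big((p+1)r^2\big)^{p/2}\sum_{i=1}^m \|\bm{A}_i\|_2^p .
\]
By \eqref{eq:Norms}, the last sum is at most $n^{p/2-1}\sum_{i,j}|A_{ij}|^p \le n^{p/2}$, which proves (A).

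For (B), the stopping rule gives $\dim(H) \le T+\tau$. A step with $|\delta_t|<1$ makes a new inequality tight, and tight inequalities stay tight. So there are at most $\tau$ such steps. Since $\|\bm{h}\|_2^2 = r^2\sum_t \delta_t^2$, at most $\|\bm{h}\|_2^2/r^2$ steps have $|\delta_t|=1$. Thus $T \le \tau+\|\bm{h}\|_2^2/r^2$, which proves (B).

For the running time, maintain a basis of the space of directions allowed in step (1). Each of the at most $n+N$ orthogonality conditions is imposed by one elimination step in time $O(n^2)$. Each execution of step (2) takes time $O(n(m+N))$.
\end{proof}

\section{Rounding from $B_p^m$ to $B_q^m$}

\subsection{Partial roundings}

We now choose the polyhedron. Besides the constraints of the cube, it limits the change in each coordinate and in each row. An $\|\cdot\|_1$-bound and an $\|\cdot\|_p$-bound show that few of these limits are reached.

\begin{lemma} \label{lem:Partial}
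Let $p<\infty$ and $n \ge 2$, let $\bm{A} \in \setR^{m \times n}$ have columns in $B_p^m$, and let $\bm{x} \in (0,1)^n$ have coordinate sum $s$. In time $O(n^2(m+n))$ one can find a point $\bm{x}' \in [0,1]^n$ with coordinate sum $s$ and at least $n/8$ coordinates in $\{0,1\}$, such that
\[
 \|\bm{A}(\bm{x}'-\bm{x})\|_q \lesssim \sqrt{p} \cdot \frac{s}{n} \cdot n^\alpha .
\]
\end{lemma}
\begin{proof}
Set $r := 48s/n$ and $\Delta := 4r\sqrt{p+1} \cdot n^{1/2-1/p}$. Apply Lemma~\ref{lem:Walk} to the hyperplane $H := \{\bm{h} \in \setR^n : \sum_j h_j = 0\}$ and the polytope
\[
 K := \big\{\bm{h} \in \setR^n : \ \bm{x}+\bm{h} \in [0,1]^n, \ \ \|\bm{h}\|_\infty \le r, \ \ \|\bm{A}\bm{h}\|_\infty \le \Delta \big\},
\]
described by the obvious $4n+2m$ inequalities. Let $\bm{h}$ be the resulting point, let $\bm{x}' := \bm{x}+\bm{h}$, and let $f$ be the number of coordinates of $\bm{x}'$ in $\{0,1\}$.

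Both $\bm{x}$ and $\bm{x}'$ are nonnegative with sum $s$, so $\|\bm{h}\|_1 \le 2s = rn/24$. Hence at most $n/24$ coordinates have $|h_j| = r$, and $\|\bm{h}\|_2^2 \le r\|\bm{h}\|_1 \le r^2n/24$. By (A) we have $\|\bm{A}\bm{h}\|_p^p \le (\Delta/4)^p n \le \Delta^p n/16$, so at most $n/16$ rows have $|\inn{\bm{A}_i}{\bm{h}}| = \Delta$. Now (B) yields
\[
 \frac n2 \le n-1 \le 2\Big(f+\frac{n}{24}+\frac{n}{16}\Big)+\frac{n}{24} = 2f+\frac n4 ,
\]
and so $f \ge n/8$. Finally, $\|\bm{A}\bm{h}\|_p \le \Delta n^{1/p}$ and $\|\bm{A}\bm{h}\|_\infty \le \Delta$. By \eqref{eq:Norms} this gives $\|\bm{A}\bm{h}\|_q \le \Delta n^{1/q} = 192\sqrt{p+1} \cdot \frac sn \cdot n^\alpha$.
\end{proof}

\subsection{From partial roundings to full roundings}

When Lemma~\ref{lem:Partial} is iterated, the error bound is largest while about $k$ coordinates are fractional, and it decays geometrically on either side.

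\begin{proof}[Proof of Theorem~\ref{thm:Rounding}]
We first prove, for $p<\infty$, the dimension-free bound
\begin{equation} \label{eq:DimFree}
 \|\bm{A}(\bm{y}-\bm{x})\|_q \lesssim \frac{\sqrt p}{\alpha} \cdot k^\alpha .
\end{equation}
Apply Lemma~\ref{lem:Partial} to the fractional coordinates of the current point, and repeat until none are left. Call the result $\bm{y}$. Let $n_t$ be the number of fractional coordinates at the start of round $t$. Their sum is an integer, so $n_t \ne 1$ and the lemma does apply. We have $n_{t+1} \le \frac78 n_t$, so the total time is $O(n^2(m+n))$.

The fractional coordinates in round $t$ sum to at most $\min\{n_t,k\}$. Using $1-\alpha \ge \alpha$, the error of this round is at most $O(\sqrt p)$ times
\[
 \min\{n_t,k\} \cdot n_t^{\alpha-1} \le k^\alpha \cdot \min\Big\{\frac{n_t}{k},\frac{k}{n_t}\Big\}^{\alpha}.
\]
We sum separately over the rounds with $n_t \le k$ and those with $n_t>k$, and obtain
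\[
 \sum_t \min\Big\{\frac{n_t}{k},\frac{k}{n_t}\Big\}^{\alpha} \le 2\sum_{\ell \ge 0}\Big(\frac78\Big)^{\alpha\ell} \le \frac{16}{\alpha},
\]
where the last step uses $(7/8)^\alpha \le 1-\alpha/8$. This proves \eqref{eq:DimFree}.

Now let $p_0 := 4+\ln(m/k)$, and note that $p_0 \lesssim \log(2m/k)$. If $p \le p_0$, then \eqref{eq:DimFree} is the claim. If $p_0 < p \le \infty$, let $\gamma := 1/p_0-1/p$. By \eqref{eq:Norms} the columns of $m^{-\gamma}\bm{A}$ lie in $B_{p_0}^m$. The exponent belonging to the pair $(p_0,q)$ is $\alpha-\gamma \ge 1/4$. So \eqref{eq:DimFree}, applied to this matrix and this pair, gives a $\bm{y}$ with
\[
 \|\bm{A}(\bm{y}-\bm{x})\|_q \lesssim m^\gamma\sqrt{p_0} \cdot k^{\alpha-\gamma} = \Big(\frac mk\Big)^{\gamma}\sqrt{p_0} \cdot k^\alpha \le e\sqrt{p_0} \cdot k^\alpha .
\]
As $p_0 \lesssim \min\{p,\log(2m/k)\}$ and $\alpha \le 1$, the claim follows in this case too.
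\end{proof}

\section{Approximate Carath\'eodory and vector balancing bounds}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Carath\'eodory's Theorem, $\bm{z} = \sum_{j=1}^n \lambda_j\bm{A}^j$ is a convex combination of $n \le m+1$ points $\bm{A}^j \in X$. Let $x_j := k\lambda_j-\lfloor k\lambda_j\rfloor \in [0,1)$. Then $\sum_j x_j$ is an integer that is at most $k$ and less than $m+1$. So Theorem~\ref{thm:Rounding} applies with $\min\{k,m\}$ in place of $k$, and it returns a vector $\bm{y}$ in time $O(m^3)$. Take $\lfloor k\lambda_j\rfloor+y_j$ copies of $\bm{A}^j$ for each $j$. These are exactly $k$ points, and their average is $\bm{z}+\frac1k\bm{A}(\bm{y}-\bm{x})$. Dividing the bound of Theorem~\ref{thm:Rounding} by $k$ gives both claims.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:VB}]
Let the given vectors be the columns of $\bm{A}$, and append a zero column if $n$ is odd. Apply Theorem~\ref{thm:Rounding} with $\bm{x} = (\frac12,\ldots,\frac12)$ and $k=n$. Then $2(\bm{y}-\bm{x})$ is the desired vector of signs.
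\end{proof}

\appendix

\section{The reduction for general bodies} \label{sec:General}

The following result is not used above. We prove it by the classical halving method for $\varepsilon$-approximations (see~\cite[Section~1.1]{BN26}), applied to pairs of points so that the halves have equal size.

\begin{theorem}[{\cite[Theorem~2]{RR22}}]
Let $P,Q \subseteq \setR^m$ be symmetric convex bodies, let $k \in \setN$, and set $\beta_\ell := \vb_{k2^\ell}(P,Q)/(k2^\ell)$. Then $\ac_k(P,Q) \le 4\sum_{\ell \ge 1}\beta_\ell$. Given $\bm{z}$ as a convex combination of at most $m+1$ points of $X$, the $k$ points can be found by solving $O(\log m)$ vector balancing problems with at most $m+1$ vectors each.
\end{theorem}
\begin{proof}
Let $L := \lceil\log_2(m+1)\rceil$. Round each convex coefficient up or down to a multiple of $1/(k2^L)$, keeping their sum equal to $1$. This gives a multiset of $k2^L$ points whose average is within $\|\cdot\|_Q$-distance $\frac{m+1}{k2^L}\vb_1(P,Q) \le \beta_0$ of $\bm{z}$.

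For $\ell = L-1,\ldots,0$, split the current multiset into $k2^\ell$ pairs $(\bm{v}_i,\bm{v}_i')$. The vectors $\bm{d}_i := \frac12(\bm{v}_i-\bm{v}_i')$ lie in $P$, so there are signs $\sigma_i$ with $\|\sum_i \sigma_i\bm{d}_i\|_Q \le \vb_{k2^\ell}(P,Q)$. From each pair keep the point $\frac12(\bm{v}_i+\bm{v}_i')+\sigma_i\bm{d}_i \in \{\bm{v}_i,\bm{v}_i'\}$. This moves the average by at most $\beta_\ell$.

At the end $k$ points remain, and the total error is at most $2\sum_{\ell \ge 0}\beta_\ell$. Since $\vb_n$ is nondecreasing in $n$, we have $\beta_\ell \le 2\beta_{\ell+1}$, which gives the bound. If we store multiplicities and pair equal points whenever possible, then at most $m+1$ of the $\bm{d}_i$ are nonzero in any round, and only these need signs.
\end{proof}

\end{document}
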